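\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Generating numbers of graded rings without F\o lner sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ring $R$ is said to have \emph{unbounded generating number} (UGN) when no module $R^n$, $n\geq 1$, maps onto $R^{n+1}$. Lorensen and \"Oinert proved that a group-graded ring $R$ inherits UGN from its base ring $R_1$ if its support is amenable and its homogeneous components are free $R_1$-modules of bounded rank. We give a short proof of this theorem directly from the definitions. When an epimorphism $R^n\to R^m$ is written in homogeneous $R_1$-bases, its matrix has a diagonal of nonzero entries, and applying the invariant measure to this diagonal yields $m\leq n$. Neither F\o lner sets nor paradoxical decompositions are needed.
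\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the way amenability controls the ranks of free modules over a graded ring. The property at issue goes back to P.~M.~Cohn \cite{Cohn}: a ring $R$ has \emph{unbounded generating number} (\emph{UGN}), or satisfies the \emph{rank condition}, if $R^{n+1}$ is not a quotient of the $R$-module $R^n$ for any $n\geq 1$.

A \emph{grading} of $R$ by a group $G$ is an additive decomposition $R=\bigoplus_{g\in G}R_g$ in which $R_gR_h\subseteq R_{gh}$ always holds. The subring $R_1$ is the \emph{base ring}, and the set ${\rm Supp}(R):=\{g\in G: R_g\neq 0\}$ is the \emph{support}. It is easy to see that UGN descends from $R$ to $R_1$. The opposite direction is the subject of a question of P.~H.~Kropholler, recorded in \cite{LO}.

\begin{question}[Kropholler]
For which groups and gradings does UGN ascend from $R_1$ to $R$?
\end{question}

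K.~Lorensen and J.~\"Oinert \cite{LO} gave an answer in terms of the following notion, which originates with A.~Tarski (see \cite{TW}).

\begin{definition}
An \emph{invariant measure} on a group $G$ is a finitely additive function $\mu$ from the set of all subsets of $G$ to $[0,\infty]$ such that $\mu(gA)=\mu(A)$ whenever $g\in G$ and $A\subseteq G$. A set $X\subseteq G$ is \emph{amenable with respect to $G$} if some invariant measure assigns it the value $1$.
\end{definition}

Our purpose is to give a simpler proof of their main result.

\begin{thmA}[Lorensen and \"Oinert \cite{LO}]
Suppose that a ring $R$ is graded by a group $G$, subject to two hypotheses:
\begin{enumerate}[{\rm (i)}]
\item for some positive integer $r$, each $R_g$ is isomorphic as a right $R_1$-module to one of $0, R_1, (R_1)^2,\dots,(R_1)^r$;
\item ${\rm Supp}(R)$ is amenable with respect to $G$.
\end{enumerate}
Then UGN holds for $R$ if and only if it holds for $R_1$.
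\end{thmA}

Hypothesis (ii) is satisfied if $G$ is amenable and ${\rm Supp}(R)=G$, as happens for crossed products. It is also satisfied by every nonzero $R$ if $G$ is \emph{supramenable}, meaning that all its nonempty subsets are amenable.

The proof in \cite{LO}, the only one known to us, has three stages. A failure of UGN is first amplified to an epimorphism $R^n\to R^m$ with $m>nr$. Next, a finite subset of $G$ is found that is almost invariant relative to the support. Finally, the epimorphism is truncated to that subset. Most of the work lies in the second stage, which requires J.~M.~Rosenblatt's \cite{Rosenblatt} extension of E.~F\o lner's theorem \cite{Folner} to subsets of groups. Rosenblatt's proof is analytic. The alternative proof in \cite[Theorem~2.21]{LO}, adapted from \cite[\S 4.9]{CSC}, negates the F\o lner condition and boosts the resulting expansion to a doubling. It then quotes the perfect one-to-two form of the marriage theorem to obtain a paradoxical decomposition, which contradicts the easy half of Tarski's theorem. The related results on rank conditions in \cite[Proposition~A]{KL} and \cite[Proposition~2.20]{LO2} also rest on conditions of F\o lner type.

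Our observation is that no special finite set has to be found. Over a UGN-ring, the rows and columns of the matrix of an epimorphism already satisfy the marriage condition, and so the matrix has a nonzero diagonal (Lemma~\ref{diagonal}). In the graded setting, this diagonal embeds a homogeneous basis of $R^m$ in one of $R^n$ by means of finitely many translations. The measures of the two bases are $mc$ and $nc$ for a single constant $c\in[1,r]$, whence $m\leq n$. This dispenses with the amplification, the F\o lner condition, the boosting, the perfect matching, and the paradoxical decomposition. What remains of matching theory is one paragraph, which we include, so that the proof quotes nothing except Zorn's lemma.

The ingredients have well-known sources. The truncation in the first paragraph of the proof of Lemma~\ref{diagonal} is the one used in \cite{LO}. The rest of that proof establishes the marriage theorem of P.~Hall \cite{PHall} and M.~Hall \cite{MHall} by a minor variant of R.~Rado's method of minimal families \cite{Rado}. Over a field, the link between rank and nonzero diagonals is classical (see \cite{Edmonds}), as is the use of the marriage theorem to compare bases \cite{Brualdi}. The count in Proposition~\ref{measure} is the usual argument that piecewise translations preserve an invariant measure. Our contribution is to apply these ideas to the epimorphism itself, instead of using them to study the group.

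Theorem~A is proved in \S 3.1. In \S 3.2, we show that Proposition~\ref{measure} also gives the two other results on UGN that are obtained from F\o lner sets in \cite{LO}.

\section{Notation and preliminary results}

After fixing our conventions, we prove the lemma on diagonals and then combine it with an invariant measure.

\subsection{Notation and terminology}

Rings are unital, and modules are right modules. If $S$ has UGN, then $S\neq 0$, and an epimorphism $S^p\to S^q$ with $p,q\geq 0$ can exist only when $p\geq q$. Indeed, if $p<q$, then $S^q$ projects onto $S^{p+1}$.

Let $G$ be a group and $S$ a ring. By a \emph{graded $S$-module} we mean a direct sum $P=\bigoplus_{g\in G}P_g$ of $S$-modules. Direct sums of these are graded degree by degree. For $Y\subseteq G$, we write $S^{(Y)}$ for the free graded module that has one basis element in each degree $y\in Y$ and is zero in all other degrees.

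A homomorphism $\phi:P\to Q$ of graded $S$-modules has \emph{finite propagation} if there is a finite set $K\subseteq G$ such that
\begin{equation}\label{propagation}
\phi(P_g)\subseteq\bigoplus_{k\in K}Q_{kg}\quad\mbox{for all } g\in G.
\end{equation}

Given a family of sets $(M(w))_{w\in W}$ and a subset $F$ of $W$, we put $M(F):=\bigcup_{w\in F}M(w)$.

\subsection{Nonzero diagonals}

\begin{lemma}\label{diagonal}
Let $S$ be a ring with UGN, and let $\phi:P\to Q$ be an epimorphism between free $S$-modules with bases $V$ and $W$, respectively. Assume that, for each $w\in W$, the set
\[N(w):=\{v\in V : \mbox{the coefficient of $w$ in $\phi(v)$ is nonzero}\}\]
is finite. Then there is an injection $f:W\to V$ with $f(w)\in N(w)$ for all $w\in W$.
\end{lemma}

\begin{proof}
Let $F\subseteq W$ be finite. Following $\phi$ by the projection of $Q$ onto the span of $F$ gives an epimorphism that kills every element of $V$ outside $N(F)$. Thus $S^{|N(F)|}$ maps onto $S^{|F|}$, and so $|N(F)|\geq |F|$.

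Consider all families of subsets $M(w)\subseteq N(w)$ that satisfy
\begin{equation}\label{hall}
|M(F)|\geq |F|\quad\mbox{for every finite } F\subseteq W,
\end{equation}
ordered by termwise inclusion. The intersection of a nonempty chain of them again satisfies \eqref{hall}, since on each finite set $F$ it agrees with a member of the chain. By Zorn's lemma, there is a minimal such family $M$. The sets $M(w)$ are nonempty, so it suffices to show that they are pairwise disjoint, for we can then choose $f(w)\in M(w)$.

Suppose that $v\in M(w_1)\cap M(w_2)$ with $w_1\neq w_2$. For $i=1,2$, deleting $v$ from $M(w_i)$ violates \eqref{hall} at some finite set $F_i$. The deletion can remove only $v$ from $M(F_i)$. Hence $|M(F_i)|=|F_i|$, and $w_i$ is the unique $w\in F_i$ with $v\in M(w)$. Consequently, $v$ lies in $M(F_1)\cap M(F_2)$ but not in its subset $M(F_1\cap F_2)$. This gives the contradiction
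\begin{align*}
|F_1|+|F_2|=|M(F_1)|+|M(F_2)|&>|M(F_1\cup F_2)|+|M(F_1\cap F_2)|\\
&\geq |F_1\cup F_2|+|F_1\cap F_2|=|F_1|+|F_2|.\qedhere
\end{align*}
\end{proof}

\subsection{Epimorphisms of finite propagation}

\begin{proposition}\label{measure}
Let $S$ be a ring with UGN, and let $\mu$ be an invariant measure on a group $G$. Let $Y_1,\dots,Y_p$ and $Z_1,\dots,Z_q$ be subsets of $G$, where $p,q\geq 1$. If there is an epimorphism
\[\phi:\bigoplus_{j=1}^p S^{(Y_j)}\longrightarrow\bigoplus_{i=1}^q S^{(Z_i)}\]
of finite propagation, then $\sum_i\mu(Z_i)\leq\sum_j\mu(Y_j)$.
\end{proposition}

\begin{proof}
Label the standard bases by $V:=\{(y,j):y\in Y_j\}$ and $W:=\{(z,i):z\in Z_i\}$, and take a nonempty finite set $K$ as in \eqref{propagation}. The coefficient of $(z,i)$ in $\phi(y,j)$ vanishes unless $y\in K^{-1}z$. Lemma~\ref{diagonal} therefore supplies an injection $f:W\to V$ that sends each $(z,i)$ to a pair $(k^{-1}z,j)$ with $k\in K$. Put
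\[Z_{ijk}:=\{z\in Z_i : f(z,i)=(k^{-1}z,j)\}.\]
For fixed $i$, these finitely many sets partition $Z_i$. For fixed $j$, their translates $k^{-1}Z_{ijk}$ lie in $Y_j$ and are pairwise disjoint, because $f$ is injective. Hence
\[\sum_i\mu(Z_i)=\sum_{i,j,k}\mu(Z_{ijk})=\sum_{i,j,k}\mu(k^{-1}Z_{ijk})\leq\sum_j\mu(Y_j).\qedhere\]
\end{proof}

\section{Graded rings with UGN}

We now deduce Theorem~A and two companion results from Proposition~\ref{measure}.

\subsection{Theorem A}

\begin{proof}[Proof of Theorem A]
Write $S:=R_1$. Applying $-\otimes_S R$ to an epimorphism $S^n\to S^{n+1}$ produces an epimorphism $R^n\to R^{n+1}$. Thus $S$ has UGN if $R$ does.

Conversely, assume that $S$ has UGN, and let $\mu$ be an invariant measure with $\mu({\rm Supp}(R))=1$. For each $g\in G$, choose an isomorphism $R_g\cong S^{\rho(g)}$ with $0\leq\rho(g)\leq r$, and set $X_t:=\{g\in G:\rho(g)\geq t\}$. We obtain a degree-preserving isomorphism of $S$-modules
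\[R\cong S^{(X_1)}\oplus\cdots\oplus S^{(X_r)}.\]
Since ${\rm Supp}(R)=X_1\supseteq\cdots\supseteq X_r$, the number $c:=\mu(X_1)+\cdots+\mu(X_r)$ lies in $[1,r]$.

Any $R$-module epimorphism $R^n\to R^m$ is left multiplication by an $m\times n$ matrix over $R$. It satisfies \eqref{propagation}, with $K$ the finite set of degrees occurring in the entries of that matrix. Proposition~\ref{measure} gives $mc\leq nc$, and so $m\leq n$.
\end{proof}

\subsection{Two corollaries}

The first corollary is the variant of Theorem~A noted in the remark after its proof in \cite{LO}. Here the components need not be free.

\begin{corollary}
Let $R$ be graded by a group $G$, with $X:={\rm Supp}(R)$ amenable with respect to $G$. Suppose that there is an integer $s\geq 1$ such that, for each $g\in X$, the $R_1$-module $R_g$ is a quotient of $(R_1)^s$, and $R_1$ is a quotient of $(R_g)^s$. If $R_1$ has UGN, then so does $R$.
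\end{corollary}

\begin{proof}
Put $S:=R_1$ and $E:=S^{(X)}$. The hypothesis provides degree-preserving epimorphisms $E^s\to R$ and $R^s\to E$. An $R$-module epimorphism $R^n\to R^m$ thus yields a composite epimorphism
\[E^{ns^2}\longrightarrow R^{ns}\longrightarrow R^{ms}\longrightarrow E^m\]
of finite propagation, and Proposition~\ref{measure} gives $m\leq ns^2$. But if $R^n$ mapped onto $R^{n+1}$, then $R^{n+j}$ would map onto $R^{n+j+1}$ for all $j\geq 0$, and $m$ could be taken arbitrarily large.
\end{proof}

For $X\subseteq G$, the \emph{translation ring} $T_G(X,S)$ consists of the $X\times X$ matrices $C$ over $S$ such that $yx^{-1}$ takes only finitely many values on the pairs $(x,y)$ with $C(x,y)\neq 0$. Our second corollary is the part of \cite[Theorem~D]{LO} that is proved there with F\o lner sets.

\begin{corollary}
If $X$ is amenable with respect to $G$ and $S$ has UGN, then $T:=T_G(X,S)$ has UGN.
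\end{corollary}

\begin{proof}
The ring $T$ acts on the column vectors in $E:=S^{(X)}$ by $S$-module endomorphisms of finite propagation. An epimorphism $T^n\to T^m$ splits, so its matrix $A$ satisfies $AB=I_m$ for some matrix $B$ over $T$. Hence $A$ induces an epimorphism $E^n\to E^m$ of finite propagation, and Proposition~\ref{measure} gives $m\leq n$.
\end{proof}

\end{document}
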